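# High-order BDF methods for parabolic equations on arbitrarily changing meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galerkin methods for parabolic equations that may use a new mesh in every time step were analyzed, for one-step time discretizations, in [Dupont, Math. Comp., 1982] and [Chrysafinos and Walkington, SIAM J. Numer. Anal., 2006]. For the backward difference formula (BDF) methods of orders three to six, stability in this setting has, to our knowledge, remained open. We show that it fails: even on translates of a uniform mesh, each of these methods has exponentially growing solutions and diverges for some smooth data. We then remove the instability by adding at most two earlier residuals to the right-hand side. The corrected schemes have the same system matrices as the BDF methods and coincide with them on a fixed mesh. They are stable for every time step and every sequence of conforming spaces, with a constant that depends only on the order, and they satisfy error estimates of best approximation type.

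*Keywords:* parabolic equations, mesh modification, BDF methods, multipliers, stability, error estimates.

*2020 Mathematics Subject Classification:* 65M12, 65M50, 65M60, 65L06.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\le 3$, be a bounded polyhedral Lipschitz domain and let $T>0$. Our model problem is

$$
u_t-\Delta u=f\ \text{ in }\Omega\times(0,T],\qquad u=0\ \text{ on }\partial\Omega\times(0,T],\tag{1.1}
$$

with a given initial value. In adaptive computations, the approximation $u^n$ at time $t_n=n\tau$ lies in a finite element space $V_n$ that changes with $n$. The Galerkin form of the $q$-step BDF method, with coefficients $\delta_0,\dots,\delta_q$, is then

$$
\frac1\tau\sum_{j=0}^q\delta_j(u^{n-j},v)+(\nabla u^n,\nabla v)=(f(t_n),v)\qquad\forall v\in V_n.\tag{1.2}
$$

We ask whether (1.2) is stable when no relation between the spaces is assumed and, if it is not, whether stability can be restored at the same order with one linear system of the same size per step.

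For one-step methods, mesh modification is well understood. Dupont [8] derived error estimates that allow for changes of the space, and showed that very frequent changes can destroy the convergence of the backward Euler method, although they do not affect its stability. Discontinuous Galerkin time stepping was analyzed in [9] and, for arbitrary order, in [6]; there, higher order comes with larger coupled systems. A moving finite element method with the second-order TR-BDF2 integrator is studied in [4].

Much less is known for multistep methods. For $q\le2$, stability of (1.2) follows by testing with $u^n$ and using G-stability [7]. BDF methods of order up to three on time-dependent unfitted spaces are proposed in [11], with an analysis for order two. For a posteriori estimates for higher-order BDF methods, see [10].

The energy analysis for $q\ge3$ rests on the multipliers of Nevanlinna and Odeh [13]; see [12] for their use for parabolic equations and [1] for $q=6$. One tests with a combination such as $u^n-\eta u^{n-1}$, and this function does not belong to $V_n$ once the mesh has changed. If consecutive spaces are close to each other, as the tangent spaces in [2] are, it can be projected onto $V_n$ with a small error. A general change of mesh offers no such smallness.

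We answer both questions for $q=3,4,5,6$ and constant time steps.

- The scheme (1.2) can be exponentially unstable on uniform meshes of width $h$ if $\tau<ch^2$ (Theorem 3.1). Under elliptic regularity it is stable if $\tau\ge Ch^2$ (Theorem 5.2).
- Adding fixed multiples of the last residual ($q=3,4$) or of the last two residuals ($q=5,6$) to the right-hand side makes it stable for all $\tau$ and all spaces $V_n$ (Theorem 5.1). No nestedness, shape regularity, inverse inequality or stability of a projection is needed.
- The corrected schemes satisfy error estimates of the type known for one-step methods, with order $q$ in time (Theorems 7.1 and 7.2).

The idea is to let a multiplier act on the equations instead of on the test function, so that $u^n$ itself can be used for testing. This requires polynomials in the role played by the reciprocals of the usual multipliers, and we construct them explicitly. As in [1], positivity is exploited only after summation in time. The correction is related to the $\beta$-blocking of multistep methods for differential-algebraic equations [3], in which a difference operator acts on the Lagrange multipliers; here the residual is the Lagrange multiplier of the constraint $u^n\in V_n$.

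Section 2 fixes the abstract setting. Section 3 defines the schemes and contains the negative results. The multipliers are constructed in Section 4. Sections 5, 6 and 7 treat stability, consistency and convergence.

## 2. Abstract formulation

Let $V\subset H$ be real Hilbert spaces with dense and continuous embedding. We write $|\cdot|$ for the norm of $H$, and $(\cdot,\cdot)$ both for its inner product and for the duality pairing of $V'$ and $V$. Let $a$ be a symmetric, bounded and coercive bilinear form on $V$, with associated operator $A:V\to V'$. We use the norm $\|v\|:=a(v,v)^{1/2}$ on $V$ and the dual norm $\|\cdot\|_\star$ on $V'$, and let $c_P$ be a constant with $|v|\le c_P\|v\|$. We consider the equation

$$
u'(t)+Au(t)=f(t),\qquad 0<t\le T.\tag{2.1}
$$

Problem (1.1) corresponds to $H=L^2(\Omega)$, $V=H^1_0(\Omega)$ and $a(v,w)=(\nabla v,\nabla w)$. Unless stated otherwise, the $V_n$ are arbitrary finite-dimensional subspaces of $V$.

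## 3. Discretization

Let $q\in\{3,4,5,6\}$. The $q$-step BDF method is generated by

$$
\delta(\zeta)=\sum_{\ell=1}^q\frac1\ell(1-\zeta)^\ell=\sum_{j=0}^q\delta_j\zeta^j .
$$

Let $\tau>0$, $t_n:=n\tau$, $N:=\lfloor T/\tau\rfloor\ge q$ and $f^n:=f(t_n)$, and put

$$
\dot v^n:=\frac1\tau\sum_{j=0}^q\delta_jv^{n-j},\qquad n\ge q .
$$

Starting values $u^0,\dots,u^{q-1}\in H$ are assumed given. With approximations $u^n\in V_n$, $n\ge q$, we associate the *residuals*

$$
R^n:=f^n-\dot u^n-Au^n\in V'\quad(n\ge q),\qquad R^n:=0\quad(n<q).\tag{3.1}
$$

### 3.1. Standard schemes

The abstract form of (1.2) determines $u^n\in V_n$ by

$$
(R^n,v)=0\qquad\forall v\in V_n,\quad n=q,\dots,N.\tag{3.2}
$$

The products $(u^{n-j},v)$ are taken exactly. Equivalently, each $u^{n-j}$ is projected $H$-orthogonally from its own space onto $V_n$. Other transfers, such as interpolation, are not considered in this paper.

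### 3.2. Corrected schemes

Let $\chi(\zeta)=1+\chi_1\zeta+\dots+\chi_k\zeta^k$ be a real polynomial. The corrected scheme determines $u^n\in V_n$ by

$$
(\dot u^n,v)+a(u^n,v)=(f^n,v)+\sum_{j=1}^k\chi_j(R^{n-j},v)\qquad\forall v\in V_n,\quad n=q,\dots,N.\tag{3.3}
$$

With $\chi_0=1$, this says that $\sum_{j=0}^k\chi_jR^{n-j}$ vanishes on $V_n$. Our choice is

$$
\chi(\zeta)=\begin{cases}1+\frac12\zeta,&q=3,4,\\[2pt] 1+\zeta+\frac14\zeta^2,&q=5,\\[2pt] 1+\frac76\zeta+\frac23\zeta^2,&q=6.\end{cases}\tag{3.4}
$$

Both (3.2) and (3.3) require one linear solve per step, with the positive definite form $\delta_0(\cdot,\cdot)+\tau a(\cdot,\cdot)$ on $V_n$.

**Remark 3.1** (Effect of the correction). If $V_q\supset V_{q+1}\supset\cdots$, in particular on a fixed mesh, then induction shows that the correction vanishes and (3.3) reduces to (3.2). In general, (3.3) uses $k\le2$ more past approximations than (3.2). During a period in which the mesh is kept fixed, the restrictions of the residuals to the current space obey the recurrence $\sum_j\chi_jR^{n-j}=0$. They decay geometrically, because the polynomials (3.4) have no zeros in the closed unit disk.

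### 3.3. Instability of the standard schemes

Consider the heat equation on the torus $(\mathbb R/\mathbb Z)^2$, with $H$ and $V$ the functions of mean zero in $L^2$ and $H^1$. Let $1/h$ be an even integer. Let $V_n$ consist of the continuous, piecewise bilinear functions of mean zero on the square mesh with nodes $h(i+n\sigma_1,\,j+n\sigma_2)$, $i,j\in\mathbb Z$. The shifts, and constants $\kappa_q$ used below, are as follows.

| $q$ | $3$ | $4$ | $5$ | $6$ |
|---|---|---|---|---|
| $(\sigma_1,\sigma_2)$ | $(\frac18,\frac18)$ | $(\frac12,0)$ | $(\frac12,0)$ | $(\frac12,0)$ |
| $\kappa_q$ | $\frac{75}{8192}$ | $\frac23$ | $\frac{22}{15}$ | $\frac{22}{15}$ |

For $q\ge4$, the scheme simply alternates between two meshes.

**Theorem 3.1** (Instability and divergence). *Let $\tau=\lambda h^2$ with a fixed $\lambda\in(0,\kappa_q/24)$. For the spaces just defined, the standard scheme (3.2) has the following properties.*

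*(i) There is $\zeta_0\in(0,1)$, independent of $h$, such that for $f=0$ the scheme has a solution with $|u^n|=\zeta_0^{-n}|u^0|\neq0$ for all $n$.*

*(ii) There is $f\in C^\infty$, vanishing for $t\le T/4$, such that for zero starting values $\limsup_{h\to0}\max_{n\le N}|u^n|=\infty$.*

In (ii), the solution of the heat equation with $u(0)=0$ is smooth, and the starting values are exact for small $h$.

*Proof.* Let $\phi$ be the $2$-periodic function with $\phi(s)=1-2|s|$ on $[-1,1]$, and set

$$
\phi_n(x):=\phi(x_1/h-n\sigma_1)\,\phi(x_2/h-n\sigma_2)\in V_n .
$$

Call a function *alternating* if it changes sign under translation by $h$ in each coordinate direction. The alternating elements of $V_n$ are the multiples of $\phi_n$. These translations preserve $V_n$ and both bilinear forms. By uniqueness, alternating data therefore produce a solution of the form $u^n=c_n\phi_n$.

The function $\omega(y):=\frac32\int_{-1}^1\phi(s)\phi(s+y)\,ds$ satisfies $\omega(0)=1$, $\omega'(0)=0$ and $\omega''(y)=-12(1-2y)$ on $[0,1]$. Hence

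$$
\omega(y)=1-6y^2+4y^3\quad(0\le y\le1),\qquad\omega(y+1)=-\omega(y).
$$

We have $(\phi_{n-j},\phi_n)=\frac19\omega(j\sigma_1)\omega(j\sigma_2)$ and $a(\phi_n,\phi_n)=\frac{24}{9}h^{-2}$. Testing (3.2) with $\phi_n$ gives

$$
\sum_{j=0}^qg_jc_{n-j}=9\tau(f^n,\phi_n),\qquad g(\zeta)=\sum_{j=0}^q g_j\zeta^j:=24\lambda+\sum_{j=0}^q\delta_j\,\omega(j\sigma_1)\omega(j\sigma_2)\,\zeta^j .\tag{3.5}
$$

For $q=3,4,5,6$, the number $g(1)-24\lambda$ equals, respectively,

$$
\tfrac{11}6-3\big(\tfrac{117}{128}\big)^2+\tfrac32\big(\tfrac{88}{128}\big)^2-\tfrac13\big(\tfrac{47}{128}\big)^2,\qquad
\tfrac{25}{12}-3+\tfrac14,\qquad\tfrac{137}{60}-5+\tfrac54,\qquad\tfrac{49}{20}-\tfrac{15}2+\tfrac{15}4-\tfrac16 .
$$

In each case this is $-\kappa_q$. Thus $g(1)<0<g(0)$, and $g$ has a zero $\zeta_0\in(0,1)$. The solution $u^n=\zeta_0^{-n}\phi_n$ proves (i).

For (ii), let $\mathcal F$ be the Fréchet space of smooth functions on $(\mathbb R/\mathbb Z)^2\times[0,T]$ that have spatial mean zero and vanish for $t\le T/4$. For zero starting values, $M_h(f):=\max_{n\le N}|u^n|$ is a continuous seminorm on $\mathcal F$. If (ii) were false, the Banach–Steinhaus theorem would give $C$ and $s$ such that

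$$
M_h(f)\le C\|f\|_{C^s}\qquad\text{for all } h \text{ and all } f\in\mathcal F.\tag{3.6}
$$

Take $\ell:=\lfloor N/2\rfloor$ and $b\in C_c^\infty(-1,1)$ with $b(0)=1$, and let

$$
f(x,t):=b\big((t-t_\ell)/\tau\big)\cos\big(\pi(x_1/h-\ell\sigma_1)\big)\cos\big(\pi(x_2/h-\ell\sigma_2)\big).
$$

For small $h$, this alternating function lies in $\mathcal F$, and $\|f\|_{C^s}\le Ch^{-2s}$. Moreover, $f^n=0$ for $n\ne\ell$ and $(f^\ell,\phi_\ell)=16\pi^{-4}$. By (3.5), $c_{\ell+j}=144\pi^{-4}\tau G_j$, where $\sum_jG_j\zeta^j=1/g(\zeta)$.

The convolution of $(G_j)$ with the coefficients of the polynomial $g(\zeta)/(1-\zeta/\zeta_0)$ is the sequence $(\zeta_0^{-j})$. Consequently $\max_{j\le N-\ell}|G_j|\ge c\,\zeta_0^{-(N-\ell)}$, with $c>0$ independent of $h$. So $M_h(f)$ grows exponentially in $h^{-2}$, which contradicts (3.6). ∎

### 3.4. Necessary stability conditions for the corrected schemes

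The next lemma shows what must be required of $\chi$.

**Lemma 3.1** (Necessary conditions). *Let $\chi$ be a real polynomial with $\chi(0)=1$. If $\operatorname{Re}\chi$ or $\operatorname{Re}(\chi\delta)$ is negative somewhere on the unit circle, then there are a problem (2.1) and spaces $V_n$ for which (3.3) is exponentially unstable.*

*Proof.* Choosing $\lambda>0$ large or small, we find an open set of angles $\theta$ for which

$$
g(\zeta):=\operatorname{Re}\big[\chi(\zeta e^{i\theta})\big(\delta(\zeta e^{i\theta})+\lambda\big)\big],\qquad\zeta\in\mathbb R,
$$

satisfies $g(1)<0$. Fix such a $\theta$ with $\chi(\zeta e^{i\theta})\ne0$ for all $\zeta>0$. Since $g(0)>0$, the polynomial $g$ has a zero $\zeta_0\in(0,1)$.

Let $H=V=\mathbb C$, regarded as $\mathbb R^2$, and let $\tau=1$, $A=\lambda I$ and $V_n=\mathbb Re^{in\theta}$. Take zero starting values, $f^q=e^{iq\theta}\chi(\zeta_0e^{i\theta})$, and $f^n=0$ for $n>q$. With $u^n=c_ne^{in\theta}$, scheme (3.3) reads

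$$
g(\zeta)\sum_{j\ge0}c_{q+j}\zeta^j=\operatorname{Re}\big[\overline{\chi(\zeta_0e^{i\theta})}\,\chi(\zeta e^{i\theta})\big].
$$

The right-hand side does not vanish at $\zeta_0$. Hence the series has radius of convergence at most $\zeta_0<1$. ∎

## 4. Multipliers for the corrected schemes

We shall see that a strict form of these necessary conditions is sufficient.

**Definition 4.1** (Residual multipliers). A real polynomial $\chi$ with $\chi(0)=1$ is a *residual multiplier* for the $q$-step BDF method if, for some $c>0$,

$$
\operatorname{Re}\chi(\zeta)\ge c\quad\text{and}\quad\operatorname{Re}\big[\chi(\zeta)\delta(\zeta)\big]\ge c\,|1-\zeta|^2\qquad\text{for }|\zeta|=1.\tag{4.1}
$$

In the classical technique [13, 1], $\delta$ is divided by a polynomial. Using the reciprocal of that polynomial as $\chi$ would bring all earlier meshes into (3.3).

**Proposition 4.1** (Residual multipliers for $q=3,4,5,6$). *The polynomials (3.4) satisfy (4.1).*

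*Proof.* Let $\zeta=e^{i\theta}$ and $x:=\cos\theta$.

*First condition.* For the three polynomials in (3.4), $\operatorname{Re}\chi$ equals

$$
1+\tfrac12x\ge\tfrac12,\qquad\tfrac14+\tfrac12(1+x)^2\ge\tfrac14,\qquad\tfrac16(2+7x+8x^2)\ge\tfrac5{64}.
$$

*Second condition.* Write $\chi(\zeta)\delta(\zeta)=(1-\zeta)\psi(\zeta)$ with $\psi(\zeta)=\sum_j\psi_j\zeta^j$, and let $p_\ell:=\sum_{j\ge\ell}\psi_j$. From

$$
\cos j\theta-\cos(j+1)\theta=(1-\cos\theta)\Big(1+2\sum_{\ell=1}^j\cos\ell\theta\Big)
$$

we obtain

$$
\operatorname{Re}[\chi(\zeta)\delta(\zeta)]=\tfrac12|1-\zeta|^2P,\qquad P:=p_0+2\sum_{\ell\ge1}p_\ell\cos\ell\theta .
$$

It suffices to show that $P>0$ for all $\theta$. For $q=3,4,5,6$, the coefficients of $\delta(\zeta)/(1-\zeta)$ are

$$
\tfrac16(11,-7,2),\quad\tfrac1{12}(25,-23,13,-3),\quad\tfrac1{60}(137,-163,137,-63,12),\quad\tfrac1{60}(147,-213,237,-163,62,-10).
$$

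Multiplication by $\chi$ gives the following values, with a common denominator $D$.

| $q$ | $D$ | $D\psi_0,\ D\psi_1,\dots$ | $Dp_0,\ Dp_1,\dots$ |
|---|---|---|---|
| 3 | 12 | $22,-3,-3,2$ | $18,-4,-1,2$ |
| 4 | 24 | $50,-21,3,7,-3$ | $36,-14,7,4,-3$ |
| 5 | 240 | $548,-104,33,133,-67,-15,12$ | $540,-8,96,63,-70,-3,12$ |
| 6 | 360 | $882,-249,519,-171,179,-278,178,-40$ | $1020,138,387,-132,39,-140,138,-40$ |

*Case I: $q=3$ and $q=5$.* The constant term dominates: $12P\ge18-14>0$ and $240P\ge540-504>0$, respectively.

*Case II: $q=4$.* In terms of $x$,

$$
6P=4-13x+19x^2+8x^3-12x^4=(4-13x+15x^2)+4x^2(1-x)(1+3x).
$$

The second form is positive on $[0,1]$, since $13^2<4\cdot4\cdot15$. The first is positive on $[-1,0]$, where $-13x+8x^3\ge0$ and $19x^2-12x^4\ge0$.

*Case III: $q=6$.* Here $90P=(12+57x+73x^2)+x^2Q(x)$, with

$$
Q(x)=1400+16x-3156x^2+1120x^3+2208x^4-1280x^5 .
$$

The quadratic in parentheses is positive, since $57^2<4\cdot12\cdot73$. For $0\le y\le1$ we use the identities

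$$
\begin{aligned}
Q(y)&=16y+y^3(1-y)(1120+1280y)+\big[2048y^4-3156y^2+1400\big],\\
Q(-y)&=16(1-y)+80y^3(4y-3)^2+46y^2(5y-4)^2+\big[2978y^4-3892y^2+1384\big].
\end{aligned}
$$

The brackets are positive, because $3156^2<4\cdot2048\cdot1400$ and $3892^2<4\cdot2978\cdot1384$. All other terms are nonnegative. Thus $Q>0$ on $[-1,1]$, and $P>0$. ∎

## 5. Stability

From now on $\chi$ is given by (3.4). Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $q$.

For a polynomial $g$ and a sequence $v=(v^n)_{n\in\mathbb Z}$, we write $(gv)^n:=\sum_jg_jv^{n-j}$. For $q\le m\le N$, let $X_m$ be the space of sequences in $V$ that vanish for $n<q$ and for $n>m$. On $X_m$ we define

$$
B(v,w):=\sum_n\Big[\big((\chi\delta v)^n,w^n\big)+\tau a\big((\chi v)^n,w^n\big)\Big]
$$

and the norms

$$
|||v|||^2:=\sum_n\big(|v^n-v^{n-1}|^2+\tau\|v^n\|^2\big),\qquad[v]^2:=\sum_n\big(|v^n|^2+\tau\|v^n\|^2\big).
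$$

The sums run over $\mathbb Z$, so the first norm includes the jumps to zero at both ends. Therefore

$$
|v^m|\le|||v|||,\qquad|v^n|\le\sqrt{n-q+1}\;|||v|||\quad(n\ge q),\qquad|||v|||\le2[v].\tag{5.1}
$$

**Lemma 5.1** (Coercivity and boundedness). *For $v,w\in X_m$,*

$$
B(v,v)\ge c\,|||v|||^2,\qquad|B(v,w)|\le C\,|||v|||\,[w],\qquad|B(v,w)|\le C\,[v]\,|||w|||.
$$

*Proof.* Let $\hat v(\theta):=\sum_nv^ne^{in\theta}$. For a real polynomial $g$, Parseval's identity in the complexification of $H$ gives

$$
\sum_n\big((gv)^n,v^n\big)=\frac1{2\pi}\int_{-\pi}^{\pi}\operatorname{Re}g(e^{i\theta})\,|\hat v(\theta)|^2\,d\theta.\tag{5.2}
$$

The same holds for the inner product $a$. Taking $g=\chi\delta$ in $H$ and $g=\chi$ in $V$, we obtain coercivity from (4.1).

Since $\chi\delta=(1-\zeta)\psi$, the second estimate follows from the Cauchy–Schwarz inequality. The third follows in the same way after summation by parts:

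$$
\sum_n\big((\chi\delta v)^n,w^n\big)=\sum_n\big((\psi v)^n,w^n-w^{n+1}\big).\qquad∎
$$

**Lemma 5.2** (Summed form of the residuals). *Let $y^0,\dots,y^{q-1}\in H$, and let $y^n\in V$ and $F^n\in V'$ for $q\le n\le m$. Set $S^n:=F^n-\dot y^n-Ay^n$ for these $n$, and $S^n:=0$ for $n<q$. Let $\bar y\in X_m$ agree with $y$ for $q\le n\le m$. Then*

$$
\tau\sum_{n=q}^m\big((\chi S)^n,v^n\big)=L(v)-B(\bar y,v)\qquad\forall v\in X_m,\tag{5.3}
$$

*where the linear functional $L$ satisfies*

$$
|L(v)|\le C\Big(\sum_{i=0}^{q-1}|y^i|^2+\tau\sum_{n=q}^m\|F^n\|_\star^2\Big)^{1/2}|||v|||.\tag{5.4}
$$

*Proof.* Put $F^n:=0$ for $n<q$. Let $s^n:=\sum_{i=n-q}^{q-1}\delta_{n-i}y^i$ for $q\le n\le2q-1$, and $s^n:=0$ otherwise. For all $n\le m$,

$$
\tau S^n=\tau F^n-s^n-(\delta\bar y)^n-\tau A\bar y^n.\tag{5.5}
$$

This gives (5.3) with $L(v):=\sum_{n=q}^m\big(\tau(\chi F)^n-(\chi s)^n,v^n\big)$. The terms containing $F$ are bounded by the Cauchy–Schwarz inequality. The sequence $\chi s$ vanishes for $n>2q+1$, so the remaining terms are bounded by means of the second inequality in (5.1). ∎

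### 5.1. Stability of the corrected schemes

**Theorem 5.1** (Unconditional stability). *Let $q\in\{3,4,5,6\}$. For every $\tau>0$ and arbitrary subspaces $V_q,\dots,V_N$, the solution of (3.3), (3.4) satisfies*

$$
|u^m|^2+\tau\sum_{n=q}^m\|u^n\|^2\le C\Big(\sum_{i=0}^{q-1}|u^i|^2+\tau\sum_{n=q}^m\|f^n\|_\star^2\Big),\qquad m=q,\dots,N,\tag{5.6}
$$

*with a constant $C$ that depends only on $q$.*

*Proof.* Denote the expression in parentheses by $D_m^2$. Apply Lemma 5.2 with $y=u$ and $F=f$, so that $S=R$, and take $v=\bar u$. Since $u^n\in V_n$, the left-hand side of (5.3) vanishes by (3.3). Hence

$$
c\,|||\bar u|||^2\le B(\bar u,\bar u)=L(\bar u)\le CD_m|||\bar u|||.
$$

The first inequality in (5.1) now yields (5.6). ∎

### 5.2. Conditional stability of the standard schemes

Let $\Pi_n:V\to V_n$ be the Ritz projection, that is, the $a$-orthogonal projection.

**Theorem 5.2** (Stability under a lower bound on the time step). *Let $\eta\ge0$ be such that $|v-\Pi_nv|\le\eta\|v\|$ for all $v\in V_{n+j}$, where $j=1,2$ and $q\le n\le N-j$. There is $\gamma_q>0$, depending only on $q$, such that the solution of (3.2) satisfies (5.6) whenever $\eta^2\le\gamma_q\tau$.*

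*Proof.* We again take $y=u$, $F=f$ and $v=\bar u$ in (5.3). Now $R^n$ vanishes on $V_n$. With $z^n_j:=(I-\Pi_n)\bar u^{n+j}$, we thus have

$$
B(\bar u,\bar u)=L(\bar u)-\sum_{j=1}^k\chi_j\sum_{n=q}^{m}\tau(R^n,z_j^n).
$$

Since $a(u^n,z^n_j)=0$, identity (5.5) gives

$$
\tau(R^n,z^n_j)=\tau(f^n,z_j^n)-\big(s^n+(\delta\bar u)^n,z_j^n\big).
$$

Here $\|z_j^n\|\le\|\bar u^{n+j}\|$ and $|z_j^n|\le\eta\|\bar u^{n+j}\|$. Moreover, $\sum_n|(\delta\bar u)^n|^2\le C|||\bar u|||^2$ because $\delta(1)=0$. It follows that

$$
c\,|||\bar u|||^2\le CD_m|||\bar u|||+C\eta\tau^{-1/2}\big(D_m+|||\bar u|||\big)|||\bar u|||.
$$

For small $\gamma_q$, the quadratic term on the right is absorbed on the left. ∎

**Remark 5.1** (Sharpness). For shape-regular meshes of width at most $h$ on a convex domain or on the torus, the Aubin–Nitsche lemma gives $\eta\le Ch$; see [5]. The standard schemes are then stable for $\tau\ge Ch^2$, with $C$ depending also on the domain and the shape regularity. By Theorem 3.1, this restriction is necessary up to the value of the constant.

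## 6. Consistency

Let the solution of (2.1) belong to $C([0,T];V)\cap H^{q+1}(0,T;V')$, and write $u_\star^n:=u(t_n)$. The correction introduces no new consistency error. We only need that of the BDF method,

$$
d^n:=\dot u_\star^n+Au_\star^n-f^n=\dot u^n_\star-u'(t_n),\qquad n=q,\dots,N.
$$

**Lemma 6.1** (Consistency estimate). *We have*

$$
\tau\sum_{n=q}^N\|d^n\|_\star^2\le C\tau^{2q}\int_0^T\|u^{(q+1)}(t)\|_\star^2\,dt .
$$

*Proof.* The BDF formula differentiates polynomials of degree at most $q$ exactly. Taylor's formula with integral remainder therefore gives

$$
\|d^n\|_\star\le C\tau^{q-1}\int_{t_{n-q}}^{t_n}\|u^{(q+1)}(t)\|_\star\,dt .
$$

It remains to square, apply the Cauchy–Schwarz inequality and sum over $n$. ∎

## 7. Convergence analysis

Let $u^n$ be the solution of the corrected scheme, and let $e^n:=u^n_\star-u^n$. We measure the error by

$$
E^2:=\max_{q\le n\le N}|e^n|^2+\tau\sum_{n=q}^N\|e^n\|^2 .
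$$

The temporal and spatial contributions to the estimates are

$$
\varepsilon^2:=\sum_{i=0}^{q-1}|e^i|^2+\tau^{2q}\int_0^T\|u^{(q+1)}\|_\star^2\,dt,\qquad
\beta^2:=\sum_{n=q}^N\min_{w\in V_n}\big(|u_\star^n-w|^2+\tau\|u_\star^n-w\|^2\big).
$$

Since $d^n-\dot e^n-Ae^n=-R^n$, we may apply Lemma 5.2 with $y=e$ and $F=d$. Together with (3.3) and Lemma 6.1, it yields the error equation

$$
B(\bar e,v)=L(v),\qquad|L(v)|\le C\varepsilon\,|||v|||,\tag{7.1}
$$

for all $v\in X_m$ with $v^n\in V_n$, $q\le n\le m$.

### 7.1. Estimates in the energy norm

Let $P_n$ be the $H$-orthogonal projection onto $V_n$. Let $\mathcal J$ be the set of indices $\ell\ge q$ such that $V_n\not\subset V_\ell$ for some $n$ with $\ell<n\le\min(\ell+q+2,N)$. If $J$ is the number of steps with $V_{n+1}\not\subset V_n$, then $\mathcal J$ has at most $(q+2)J$ elements.

**Theorem 7.1** (Error estimates for arbitrary spaces). *For every $\tau>0$ and arbitrary spaces $V_n$,*

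$$
E\le C(\varepsilon+\beta).\tag{7.2}
$$

*Moreover, with $\rho^n:=u_\star^n-P_nu_\star^n$,*

$$
E^2\le C\Big(\varepsilon^2+\max_{q\le n\le N}|\rho^n|^2+\tau\sum_{n=q}^N\|\rho^n\|^2+\sum_{\ell\in\mathcal J}|\rho^\ell|^2\Big).\tag{7.3}
$$

*The constants depend only on $q$.*

*Proof.* Fix $m$ and elements $w^n\in V_n$. Split $\bar e=\rho+\vartheta$ in $X_m$, where $\rho^n:=u_\star^n-w^n$ and $\vartheta^n:=w^n-u^n\in V_n$ for $q\le n\le m$. Taking $v=\vartheta$ in (7.1), we get

$$
c\,|||\vartheta|||^2\le C\varepsilon\,|||\vartheta|||+|B(\rho,\vartheta)|.\tag{7.4}
$$

First let $w^n$ be the minimizers in the definition of $\beta$. Then $[\rho]\le\beta$, and Lemma 5.1 gives $|||\vartheta|||\le C(\varepsilon+\beta)$. By (5.1),

$$
|||\bar e|||\le C(\varepsilon+\beta).\tag{7.5}
$$

As $m$ is arbitrary, (7.2) follows.

Now let $w^n=P_nu^n_\star$. The part of $B(\rho,\vartheta)$ that contains $a$ is at most $C(\tau\sum_n\|\rho^n\|^2)^{1/2}|||\vartheta|||$ in modulus. The other part is a fixed linear combination of the sums $\sum_\ell(\rho^\ell,\vartheta^{\ell+j})$, $0\le j\le q+2$. Since $\rho^\ell$ is orthogonal to $V_\ell$, only indices $\ell\in\mathcal J$ contribute, and

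$$
\Big|\sum_\ell(\rho^\ell,\vartheta^{\ell+j})\Big|=\Big|\sum_{\ell\in\mathcal J}(\rho^\ell,\vartheta^{\ell+j}-\vartheta^\ell)\Big|\le j\Big(\sum_{\ell\in\mathcal J}|\rho^\ell|^2\Big)^{1/2}|||\vartheta|||.
$$

Inserting these bounds in (7.4) and using (5.1) and the triangle inequality, we obtain (7.3). ∎

The last sum in (7.3) accounts for the changes of mesh. A term of this kind is present already for one-step methods [8, 6].

### 7.2. Estimates in the norm of $H$

**Theorem 7.2** (Error estimate by duality). *Let $h>0$. Assume that, for every $n$ and every $z\in V$ with $Az\in H$, there is $w\in V_n$ such that*

$$
|z-w|+h\|z-w\|\le C_0h^2|Az|.\tag{7.6}
$$

*Then, with $\mu:=h+h^2\tau^{-1/2}$ and a constant that depends only on $q$, $C_0$ and $c_P$,*

$$
\Big(\tau\sum_{n=q}^N|e^n|^2\Big)^{1/2}\le C\big((1+\mu)\varepsilon+\mu\beta\big).
$$

*Proof.* Denote the left-hand side by $E_0$, and take $m=N$. Define $z\in X_N$ by the backward recursion

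$$
\sum_{j\ge0}\big((\chi\delta)_j+\tau\chi_jA\big)z^{n+j}=\tau e^n,\qquad n=N,\dots,q,
$$

where $(\chi\delta)_j$ are the coefficients of $\chi\delta$, and $\chi_j=0$ for $j>k$. Each step inverts $\delta_0+\tau A$. Since $e^n\in V$, backward induction shows that $Az^n\in V$. By construction,

$$
B(y,z)=\tau\sum_{n=q}^N(y^n,e^n)\qquad\forall y\in X_N.\tag{7.7}
$$

The choice $y=z$ gives $|||z|||\le CE_0$. For $y=Az$, formula (5.2) and the conditions (4.1) give

$$
B(Az,z)=\sum_n\Big[a\big((\chi\delta z)^n,z^n\big)+\tau\big((\chi Az)^n,Az^n\big)\Big]\ge c\,\tau\sum_n|Az^n|^2 .
$$

Hence $\tau\sum_n|Az^n|^2\le CE_0^2$. By (7.6), there is $w\in X_N$ with $w^n\in V_n$ and $[z-w]\le C\mu E_0$. In particular, $|||w|||\le C(1+\mu)E_0$.

Finally, we take $y=\bar e$ in (7.7) and use (7.1), Lemma 5.1 and (7.5):

$$
E_0^2=B(\bar e,z-w)+L(w)\le C(\varepsilon+\beta)\mu E_0+C\varepsilon(1+\mu)E_0 .\qquad∎
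$$

### 7.3. Application to finite elements

We return to (1.1). Let $V_n$ be the Lagrange space of degree $r\ge1$ on a triangulation of width at most $h\le1$. The triangulations are uniformly shape-regular and otherwise unrelated.

**Corollary 7.1** (Orders of convergence). *Let $u\in C([0,T];H^{r+1}\cap H_0^1)\cap H^{q+1}(0,T;H^{-1})$, and let $|e^i|\le C(\tau^q+h^{r+1})$ for $i<q$. The following estimates hold, with constants independent of $\tau$, $h$ and the sequence of meshes.*

*(i) Let $K>0$ be arbitrary and $h^2\le K\tau$. Even if the mesh is changed in every step,*

$$
E\le C_K(\tau^q+h^r),\qquad\text{and, for convex }\Omega,\qquad\Big(\tau\sum_{n=q}^N|e^n|^2\Big)^{1/2}\le C_K(\tau^q+h^{r+1}).
$$

*(ii) If the projections $P_n$ are uniformly bounded in $H_0^1(\Omega)$, then, without any relation between $\tau$ and $h$,*

$$
E\le C\big(\tau^q+h^r+J^{1/2}h^{r+1}\big).
$$

*Proof.* The standard interpolation estimates [5] give $\beta\le C(h^r+h^{r+1}\tau^{-1/2})$. On a convex domain, $H^2$-regularity also gives (7.6). If $h^2\le K\tau$, then $\beta\le C_Kh^r$ and $\mu\le C_Kh$, so (i) follows from (7.2) and Theorem 7.2. Under the assumption of (ii), we have $|\rho^n|+h\|\rho^n\|\le Ch^{r+1}$, and (7.3) applies. ∎

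The same proof works for the bilinear elements of Section 3.3. For the meshes, time steps and data of Theorem 3.1(ii), where the standard schemes diverge, the corrected schemes therefore converge with the optimal orders in (i).

**Remark 7.1** (Convection and reaction terms). Let the right-hand side of (2.1) be $f(t,u)$, where $\|f(t,v)-f(t,w)\|_\star\le\Lambda|v-w|$ for $v,w\in H$. Assume in addition that $u\in H^q(0,T;H)$. In (3.1) and (3.3), take $f^n:=f(t_n,\hat u^n)$, with the explicit extrapolation $\hat u^n:=u^n-((1-\zeta)^qu)^n$. Then $d^n$ acquires the extra term $f(t_n,u_\star^n)-f(t_n,\hat u^n)$, whose dual norm is at most

$$
\Lambda\,\big|((1-\zeta)^qu_\star)^n\big|+C\Lambda\sum_{j=1}^q|e^{n-j}| .
$$

The first part is of order $\tau^q$ in the discrete $L^2$-norm in time. The second involves only earlier errors, so the proof of Theorem 7.1 can be completed with the discrete Gronwall inequality. Thus (7.2) and (7.3) remain valid for these implicit–explicit schemes, with $\tau^q\|u^{(q)}\|_{L^2(0,T;H)}$ added to $\varepsilon$ and with constants that depend only on $q$, $\Lambda$ and $T$.

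## References

[1] G. Akrivis, M. H. Chen, F. Yu, and Z. Zhou, *The energy technique for the six-step BDF method*, SIAM J. Numer. Anal. **59** (2021) 2449–2472.

[2] G. Akrivis, M. Feischl, B. Kovács, and C. Lubich, *Higher-order linearly implicit full discretization of the Landau–Lifshitz–Gilbert equation*, Math. Comp. **90** (2021) 995–1038.

[3] C. Arévalo, C. Führer, and G. Söderlind, *Stabilized multistep methods for index 2 Euler–Lagrange DAEs*, BIT **36** (1996) 1–13.

[4] R. E. Bank and M. S. Metti, *Generalized time integration schemes for space-time moving finite elements*, arXiv:1310.7611.

[5] S. C. Brenner and L. R. Scott, *The Mathematical Theory of Finite Element Methods*, 3rd ed., Springer, New York, 2008.

[6] K. Chrysafinos and N. J. Walkington, *Error estimates for the discontinuous Galerkin methods for parabolic equations*, SIAM J. Numer. Anal. **44** (2006) 349–366.

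[7] G. Dahlquist, *G-stability is equivalent to A-stability*, BIT **18** (1978) 384–401.

[8] T. Dupont, *Mesh modification for evolution equations*, Math. Comp. **39** (1982) 85–107.

[9] K. Eriksson and C. Johnson, *Adaptive finite element methods for parabolic problems I: A linear model problem*, SIAM J. Numer. Anal. **28** (1991) 43–77.

[10] S. Karch, *A posteriori error estimates for higher-order BDF methods for parabolic partial differential equations*, arXiv:2611.14065.

[11] Y. Lou and C. Lehrenfeld, *Isoparametric unfitted BDF–finite element method for PDEs on evolving domains*, SIAM J. Numer. Anal. **60** (2022) 2069–2098.

[12] C. Lubich, D. Mansour, and C. Venkataraman, *Backward difference time discretization of parabolic differential equations on evolving surfaces*, IMA J. Numer. Anal. **33** (2013) 1365–1385.

[13] O. Nevanlinna and F. Odeh, *Multiplier techniques for linear multistep methods*, Numer. Funct. Anal. Optim. **3** (1981) 377–423.
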